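# A short proof of the one-interval square-root law for free additive convolution

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bao, Erdős and Schnelli proved that the free additive convolution of two Jacobi-type measures is supported on one interval, with a density that is positive inside and vanishes like a square root at both ends. We give a short proof in which all three properties come from one algebraic identity. The identity compares the subordination functions with an arbitrary real solution of the subordination equations. No regularity theory for free convolution is assumed, and the proof works under weaker hypotheses.

## 1. Introduction

Let $\mu_1,\mu_2$ be centered probability measures whose supports are compact intervals $S_j=[a_j,b_j]$ with $a_j<b_j$.

**Theorem 1** (Bao–Erdős–Schnelli [1, Theorem 2.2]). *Suppose that each $\mu_j$ has a density $\rho_j$ satisfying*

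$$
C_0^{-1}\le \frac{\rho_j(t)}{(t-a_j)^{\alpha_j}(b_j-t)^{\beta_j}}\le C_0\quad\text{for a.e. }t\in S_j, \tag{1}
$$

*where $\alpha_j,\beta_j\in(-1,1)$. Then $\mu_1\boxplus\mu_2$ has a continuous density $\rho$, its support is a compact interval $[E_-,E_+]$ with $E_-<0<E_+$, and there is $C>1$ such that*

$$
C^{-1}\sqrt{(x-E_-)(E_+-x)}\le\rho(x)\le C\sqrt{(x-E_-)(E_+-x)},\qquad x\in[E_-,E_+]. \tag{2}
$$

We prove the following more general statement.

**Theorem 2.** *The conclusion of Theorem 1 holds if (1) is replaced by:*

- **(H1)** *$\mu_1$ has no atoms;*
- **(H2)** *$\int (s-t)^{-2}\,d\mu_j(t)=\infty$ for every $s\in S_j$ and $j=1,2$.*

Condition (1) gives $\rho_j(t)\ge c_j\operatorname{dist}(t,\partial S_j)$ a.e. on $S_j$ for some $c_j>0$, which implies (H2). So Theorem 2 contains Theorem 1 and extends it to exponents in $(-1,1]$. For exponents above $1$, square-root decay can fail [11].

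### Previous work

Square-root decay at the two extreme edges was proved in [2], assuming in addition that one of the two Cauchy transforms is bounded. The proof of Theorem 1 in [1] imports a bound on the subordination functions from [2], and Belinschi's theorems on boundary continuity and the Lebesgue decomposition [3, 4]. It then has four steps:

1. It estimates singular integrals in several regimes near the endpoints of $S_j$.
2. It characterizes the boundary of $\{\rho>0\}$ by a critical-point equation.
3. It counts the solutions of that equation, using integral representations of the subordination functions.
4. It constructs and Taylor-expands a local inverse at each edge.

This approach was extended to multiplicative convolution by Ji [10], and to several intervals by Moreillon–Schnelli [14] and Moreillon [13].

The simplest later treatment I know is that of Belinschi, Bercovici and Ho [6]. They prove that $\mu_1\boxplus\mu_2$ has connected support whenever $\mu_1$ and $\mu_2$ do, with no other hypothesis. They use the boundary theory of subordination and operator-theoretic results of Haagerup–Larsen and Lehner. Their theorem does not give (2), since connectedness neither excludes interior zeros of the density nor determines the edge behavior.

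### What is new

The main new ingredient is identity (11). Its sign shows that $\{\rho>0\}$ is an interval. Its size, for two choices of a real solution, gives the two inequalities in (2). This removes steps 2–4 above.

Step 1 and the bound from [2] are replaced by one application of Cauchy–Schwarz and Fatou's lemma (Lemma 3). The boundary continuity we need, a special case of Belinschi's theorem, then has a proof of a few lines (Lemma 4).

The integrals $I_j,J_j$ below, inequality (7), and the plan of keeping the subordination functions away from the supports are taken from [1]. The use of $I_j$ goes back to Biane [7]. Real solutions of the subordination equations are used in [6] to describe the complement of the support.

## 2. Preliminaries

Put
$$
G_j(w)=\int\frac{d\mu_j(t)}{w-t},\qquad F_j=\frac1{G_j}.
$$
Let $G$ and $F=1/G$ be the same transforms of $\mu_1\boxplus\mu_2$ on the upper half-plane $\mathbb C^+$. We use three standard facts.

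**Subordination** ([15, 8]; in this form [5, Theorem 4.1] and [9, Theorem 2.1]). There are analytic maps $\omega_1,\omega_2:\mathbb C^+\to\mathbb C^+$ such that

$$
F(z)=F_1(\omega_1(z))=F_2(\omega_2(z))=\omega_1(z)+\omega_2(z)-z. \tag{3}
$$

These equations serve as the definition of $\boxplus$ in [1]. As the law of a sum, $\mu_1\boxplus\mu_2$ is centered and is carried by $S_1+S_2$.

**Nevanlinna representation** ([12, Proposition 2.2]). Since $\mu_j$ is centered and has finite variance $v_j$, there is a positive measure $\sigma_j$ on $\mathbb R$ of mass $v_j$ such that

$$
F_j(w)=w-\int\frac{d\sigma_j(t)}{w-t},\qquad w\in\mathbb C^+. \tag{4}
$$

**Stieltjes inversion.** If the Cauchy transform $g$ of a finite positive measure extends continuously from $\mathbb C^+$ to an open subset of $\mathbb R$, then on that subset the measure has density $-\operatorname{Im}g/\pi$.

Let $L=\max_j(b_j-a_j)$ and $v=\min_j v_j>0$. Then $S_j\subset[-L,L]$ and $v\le v_j\le L^2$. Throughout, $\{j,k\}=\{1,2\}$.

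The function $G_j$ is non-real off $\mathbb R$, positive to the right of $S_j$, and negative to the left. So $F_j$ is analytic on $\mathbb C\setminus S_j$ and real on $\mathbb R\setminus S_j$. By Stieltjes inversion $\sigma_j$ is carried by $S_j$, and (4) holds on all of $\mathbb C\setminus S_j$. Also, $\sigma_j$ is not a point mass, since otherwise $G_j$ would be rational and $\mu_j$ would have finite support.

Subtracting two instances of (4) gives

$$
F_j(w)-F_j(w')=(w-w')\left(1+\int\frac{d\sigma_j(t)}{(w-t)(w'-t)}\right),\qquad w,w'\notin S_j. \tag{5}
$$

In particular, $F_j'\ge1$ on $\mathbb R\setminus S_j$. Define
$$
I_j(w)=\int\frac{d\mu_j(t)}{|w-t|^2},\qquad J_j(w)=\int\frac{d\sigma_j(t)}{|w-t|^2}.
$$
For $w\notin S_j$ we have

$$
-\operatorname{Im}G_j(w)=I_j(w)\operatorname{Im}w,\qquad \operatorname{Im}F_j(w)=(1+J_j(w))\operatorname{Im}w. \tag{6}
$$

Hence $I_j=(1+J_j)|G_j|^2$ on $\mathbb C^+$. Taking imaginary parts in (3) gives
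$$
J_j(\omega_j)\operatorname{Im}\omega_j=\operatorname{Im}\omega_k-\operatorname{Im}z\le\operatorname{Im}\omega_k.
$$
Multiplying these inequalities for $j=1,2$, we obtain

$$
J_1(\omega_1(z))\,J_2(\omega_2(z))\le1,\qquad z\in\mathbb C^+. \tag{7}
$$

## 3. Passing to the real line

From now on, assume (H1) and (H2).

**Lemma 3.** *There is $d>0$ such that, for all $z\in\mathbb C^+$ and $j=1,2$,*
$$
\operatorname{dist}(\omega_j(z),S_j)\ge d,\qquad |\omega_j(z)-z|\le L^2/d.
$$

*Proof.* We omit the argument $z$. Since $|G|=|G_k(\omega_k)|\le1/\operatorname{dist}(\omega_k,S_k)$, we have $|\omega_k-t|\le|F|+L$ for $t\in S_k$. By (7),
$$
J_j(\omega_j)\le \frac1{J_k(\omega_k)}\le\frac{(|F|+L)^2}{v}.
$$
Therefore, with $B=1+(1+L)^2/v$,

$$
I_j(\omega_j)=(1+J_j(\omega_j))|G|^2\le |G|^2+\frac{(1+L|G|)^2}{v}\le B(1+|G|)^2. \tag{8}
$$

By (H1), there is $\delta>0$ such that every interval of length $2\delta$ has $\mu_1$-measure at most $1/(4B)$. Split the integral $G=G_1(\omega_1)$ according to whether $|\omega_1-t|\ge\delta$, and apply Cauchy–Schwarz to the part where $|\omega_1-t|<\delta$:
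$$
|G|\le\frac1\delta+\left(\frac{I_1(\omega_1)}{4B}\right)^{1/2}\le\frac1\delta+\frac{1+|G|}{2}.
$$
Thus $|G|\le1+2/\delta$, and (8) gives $I_j(\omega_j)\le M:=B(2+2/\delta)^2$ for both $j$.

The set $\{w\in\mathbb C:I_j(w)\le M\}$ is closed by Fatou's lemma. By (H2) it is disjoint from the compact set $S_j$, so it lies at positive distance from $S_j$. This proves the first bound. The second follows because (3) and (4) give
$$
\omega_j-z=-\int\frac{d\sigma_k(t)}{\omega_k-t}.\qquad\square
$$

**Lemma 4.** *The functions $\omega_1,\omega_2$ extend continuously to $\mathbb C^+\cup\mathbb R$.*

*Proof.* Fix $x\in\mathbb R$. By Lemma 3, the pair $(\omega_1(z),\omega_2(z))$ stays bounded as $z\to x$. So it suffices to show that it has only one limit point. By Lemma 3, (3) and (7), every limit point $(w_1,w_2)$ satisfies
$$
w_j\notin S_j,\qquad \operatorname{Im}w_j\ge0,\qquad w_k=x+F_j(w_j)-w_j,\qquad J_1(w_1)J_2(w_2)\le1.
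$$
Suppose that $(w_1',w_2')$ is a different limit point. By (5),
$$
w_k-w_k'=A_j\,(w_j-w_j'),\qquad A_j=\int\frac{d\sigma_j(t)}{(w_j-t)(w_j'-t)}.
$$
Hence $w_j\ne w_j'$ for both $j$, and $A_1A_2=1$.

Since $w_j$ and $w_j'$ are distinct points of the closed upper half-plane, $\overline{w_j}\ne w_j'$. So $t\mapsto(\overline{w_j}-t)/(w_j'-t)$ is injective. As $\sigma_j$ is not a point mass, this function is not $\sigma_j$-a.e. constant. Cauchy–Schwarz is therefore strict:
$$
|A_j|^2<J_j(w_j)J_j(w_j').
$$
Multiplying over $j$ gives $|A_1A_2|<1$, a contradiction. $\square$

It follows that $G=G_1\circ\omega_1$ and $F=F_1\circ\omega_1$ extend continuously too, and that (3) and Lemma 3 hold on $\mathbb R$. By Stieltjes inversion and (6), $\mu_1\boxplus\mu_2$ has the continuous density

$$
\rho(x)=\frac1\pi I_j(\omega_j(x))\operatorname{Im}\omega_j(x),\qquad j=1,2. \tag{9}
$$

Let $U=\{x:\rho(x)>0\}$, a nonempty open subset of $[-2L,2L]$. By (9), both $\omega_j(x)$ lie in $\mathbb C^+$ when $x\in U$, and both are real when $x\notin U$.

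We write $\lesssim$ and $\asymp$ for one-sided and two-sided bounds with positive constants depending only on $L,v,d$. With $D=3L+L^2/d$, Lemma 3 and (9) give

$$
d\le|\omega_j(x)-t|\le D,\qquad \operatorname{Im}\omega_j(x)\asymp\rho(x)\qquad(|x|\le2L,\ t\in S_j). \tag{10}
$$

## 4. The identity

Call $(e_1,e_2)$ a *real solution at* $y\in\mathbb R$ if $e_j\in\mathbb R\setminus S_j$ and
$$
F_1(e_1)=F_2(e_2)=e_1+e_2-y.
$$
Denote this common value by $f$. For example, if $y\notin U$, then $(\omega_1(y),\omega_2(y))$ is a real solution at $y$. We do not require real solutions to be of this form.

**Lemma 5.** *Let $(e_1,e_2)$ be a real solution at $y$, let $x\in U$, and write $w_j=\omega_j(x)$. Then*

$$
y-x=\sum_{j=1}^2\frac{|e_j-w_j|^2}{1+J_j(w_j)}\int\frac{d\sigma_j(t)}{|w_j-t|^2\,(e_j-t)}. \tag{11}
$$

*Consequently, $U\subset(-\infty,y)$ or $U\subset(y,\infty)$.*

*Proof.* Apply (5) to the points $e_j$ and $w_j$, and insert
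$$
\frac1{(e_j-t)(w_j-t)}=\frac1{|w_j-t|^2}\left(1-\frac{e_j-\overline{w_j}}{e_j-t}\right).
$$
After division by $1+J_j(w_j)$, the result is
$$
\frac{f-F(x)}{1+J_j(w_j)}=e_j-w_j-R_j,
$$
where $R_j$ is the $j$-th summand in (11). Because $x$ is real, (6) and (3) give
$$
\sum_{j=1}^2\frac1{1+J_j(w_j)}=\frac{\operatorname{Im}w_1+\operatorname{Im}w_2}{\operatorname{Im}F(x)}=1.
$$
Summing over $j$, we find
$$
f-F(x)=(f+y)-(F(x)+x)-R_1-R_2,
$$
which is (11).

Since $S_j$ is an interval, $e_j-t$ has constant sign for $t\in S_j$. This is the sign of $G_j(e_j)=1/f$, so it is the same for both $j$. Also $e_j\neq w_j$, because $w_j$ is not real. Thus, for every $x\in U$, the number $y-x$ is nonzero and has the sign of $f$. $\square$

If in addition $d/2\le|e_j-t|\le2D$ for all $t\in S_j$ and both $j$, then (10) applies to each term of (11). The integrands all have the same sign, so

$$
|y-x|\asymp|e_1-w_1|^2+|e_2-w_2|^2. \tag{12}
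$$

## 5. Proof of Theorem 2

**One interval.** There is a real solution at every $y\notin U$. By Lemma 5, no such $y$ lies between two points of $U$. So $U$ is a bounded open interval $(E_-,E_+)$, and the support is its closure. Since $\rho$ has mean zero, $E_-<0<E_+$.

Now fix $x\in U$, and write
$$
\kappa=\min(x-E_-,\,E_+-x),\qquad w_j=\omega_j(x)=u_j+i\eta_j.
$$
By (10), $\eta_j\asymp\rho(x)$. We show that $\rho(x)^2\asymp\kappa$.

**Upper bound.** Let $y$ be an endpoint of $U$ nearest to $x$, and take $e_j=\omega_j(y)$. By (10), estimate (12) applies. Since the $e_j$ are real,
$$
\kappa\asymp|e_1-w_1|^2+|e_2-w_2|^2\ge\eta_1^2+\eta_2^2\asymp\rho(x)^2.
$$

**Lower bound.** Let $\Lambda=1+2L^2/d^2$. If $\Lambda\eta_j>d/4$ for some $j$, then $\kappa\le 2L\lesssim\rho(x)^2$. So assume that $\Lambda\eta_j\le d/4$ for both $j$. We construct a real solution with $f=\operatorname{Re}F(x)$.

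Every point of the real interval $T_j=[u_j-\Lambda\eta_j,\,u_j+\Lambda\eta_j]$ is within distance $2\Lambda\eta_j\le d/2$ of $w_j$. By (10), its distance to every point of $S_j$ is between $d/2$ and $2D$. Since $F_j(u_j)$ is real, (5) gives
$$
|F_j(u_j)-f|\le|F_j(u_j)-F_j(w_j)|\le\Lambda\eta_j.
$$
As $F_j'\ge1$ on $T_j$, the intermediate value theorem gives $e_j\in T_j$ with $F_j(e_j)=f$.

The pair $(e_1,e_2)$ is a real solution at $y=e_1+e_2-f$. By Lemma 5, $y\notin U$. Hence, by (12),
$$
\kappa\le|y-x|\asymp|e_1-w_1|^2+|e_2-w_2|^2\le4\Lambda^2(\eta_1^2+\eta_2^2)\asymp\rho(x)^2.
$$

**Conclusion.** Put $W=E_+-E_-$. Then
$$
\tfrac12W\kappa\le(x-E_-)(E_+-x)\le W\kappa.
$$
Moreover $W\asymp1$, because $W\le4L$ and $1=\int\rho\lesssim W$ by (10). Thus $\rho(x)^2\asymp(x-E_-)(E_+-x)$ on $U$. Both sides vanish at $E_\pm$, so (2) holds. This proves Theorem 2, and with it Theorem 1. $\square$

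## 6. A complement: uniformity of the constant

Remark 2.3 of [1] notes that $C$ depends only on certain control parameters. The proof above gives this too: *under (1), $C$ depends only on $C_0$, the exponents and the two variances.* Since $C$ depends only on $L,v,d$, it suffices to control $L$ and $d$.

Let $\ell_j=b_j-a_j$. After rescaling to $[0,1]$, the density of $\mu_j$ is within a factor $C_0^2$ of a beta density. So $v_j/\ell_j^2$ is bounded above and below in terms of $C_0$ and the exponents. This controls $\ell_j$, $L$, and the constant $c_j$ in $\rho_j(t)\ge c_j\operatorname{dist}(t,\partial S_j)$. The upper bound in (1) controls $\delta$, and hence $M$, in Lemma 3.

Finally, suppose that $I_j(w)\le M$ and $r=\operatorname{dist}(w,S_j)<\ell_j/4$. Start at the point of $S_j$ nearest to $w$, and move a distance $s\in[r,\ell_j/4]$ towards the farther endpoint. The resulting point $t$ satisfies $\operatorname{dist}(t,\partial S_j)\ge s$ and $|w-t|\le2s$. Hence
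$$
M\ge c_j\int_r^{\ell_j/4}\frac{s\,ds}{(2s)^2}=\frac{c_j}{4}\log\frac{\ell_j}{4r}.
$$
So we may take $d=\min_j\frac{\ell_j}{4}\exp(-4M/c_j)$.

## References

1. Z. Bao, L. Erdős, K. Schnelli, *On the support of the free additive convolution*, J. Anal. Math. 142 (2020), 323–348. arXiv:1804.11199.
2. Z. Bao, L. Erdős, K. Schnelli, *Spectral rigidity for addition of random matrices at the regular edge*, J. Funct. Anal. 279 (2020), 108639.
3. S. Belinschi, *The Lebesgue decomposition of the free additive convolution of two probability distributions*, Probab. Theory Related Fields 142 (2008), 125–150.
4. S. Belinschi, *$L^\infty$-boundedness of density for free additive convolutions*, Rev. Roumaine Math. Pures Appl. 59 (2014), 173–184.
5. S. Belinschi, H. Bercovici, *A new approach to subordination results in free probability*, J. Anal. Math. 101 (2007), 357–365.
6. S. Belinschi, H. Bercovici, C.-W. Ho, *On the support of free convolutions*, arXiv:2408.06573.
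7. P. Biane, *On the free convolution with a semi-circular distribution*, Indiana Univ. Math. J. 46 (1997), 705–718.
8. P. Biane, *Processes with free increments*, Math. Z. 227 (1998), 143–174.
9. G. Chistyakov, F. Götze, *The arithmetic of distributions in free probability theory*, Cent. Eur. J. Math. 9 (2011), 997–1050.
10. H. C. Ji, *Regularity properties of free multiplicative convolution on the positive line*, arXiv:1903.02326.
11. J. O. Lee, K. Schnelli, *Extremal eigenvalues and eigenvectors of deformed Wigner matrices*, Probab. Theory Related Fields 164 (2016), 165–241.
12. H. Maassen, *Addition of freely independent random variables*, J. Funct. Anal. 106 (1992), 409–438.
13. P. Moreillon, *Density of the free additive convolution of multi-cut measures*, arXiv:2209.15607.
14. P. Moreillon, K. Schnelli, *The support of the free additive convolution of multi-cut measures*, arXiv:2201.05582.
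15. D. Voiculescu, *The analogues of entropy and of Fisher's information measure in free probability theory, I*, Comm. Math. Phys. 155 (1993), 71–92.
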